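\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\cal F}}
\newcommand\h{{\cal H}}
\newcommand\M{{\cal M}}
\newcommand\x{{\bf x}}
\newcommand\y{{\bf y}}
\newcommand\one{{\bf 1}}
\newcommand\eps{\varepsilon}
\newcommand\fnil{f_{\rm nil}}
\newcommand\fsml{f_{\rm sml}}
\newcommand\funf{f_{\rm unf}}
\newcommand\qed{\hbox{}\hfill $\Box$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The domination number of the queen's graph:\\ existence of the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Join two squares of the $n\times n$ chessboard if a queen can move from one to the other, and call the resulting graph $Q_n$. Its domination number has been studied since 1862. It is known to lie between $(n-1)/2$ and $0.52n+O(1)$, but the known bounds leave open whether $\gamma(Q_n)/n$ converges. We prove that it does: $\gamma(Q_n)=cn+o(n)$ for a constant $c$. The same is proved for the independent domination number, for rectangular boards, and for pieces that move along further lines.
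\end{abstract}

\section{Introduction}
Identify the squares of an infinite chessboard with the points $z=(x,y)$ of $\Z^2$, and put
$$\phi_1(z)=x,\qquad \phi_2(z)=y,\qquad \phi_3(z)=x+y,\qquad \phi_4(z)=x-y.$$
The set $\{z:\ \phi_j(z)=u\}$ is called the {\it line} $(j,u)$, and $\ell_1(z),\ldots,\ell_4(z)$ denote the four lines through $z$. A {\it board of side} $n$ is a translate of $[n]^2$, where $[n]=\{1,\ldots,n\}$. Its squares are the vertices of the {\it queen's graph} $Q_n$, two of them being adjacent if they lie on a common line.

A set $K$ of squares, thought of as queens, {\it occupies} the lines that it meets. It is {\it dominating} if every square of the board is on an occupied line, and {\it independent} if no line contains two of its queens. The {\it domination number} $\gamma(Q_n)$ is the least size of a dominating set, and the {\it independent domination number} $i(Q_n)$ is the least size of a set with both properties. Clearly $\gamma(Q_n)\leq i(Q_n)\leq n$.

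The question of finding $\gamma(Q_n)$ goes back to de Jaenisch \cite{J}, and it is part of Problem C18 in Guy's collection \cite{Guy}. The lower bound below is due to Raghavan and Venkatesan and to Spencer (see \cite{Co}), the upper bound to Burger and Mynhardt.

\begin{thm}\label{known} {\rm \cite{RV,BM}} We have\/ ${n-1\over 2}\leq \gamma(Q_n)\leq {101\over 195}n+O(1)$.
\end{thm}

The constant $101/195$ replaced the value $69/133$ of \"Osterg\aa rd and Weakley \cite{OW}, and it has since been lowered further, most recently by Kong \cite{Ko1,Ko2}. Bounds of this kind are obtained by magnifying a specially structured dominating set of a small board, by methods going back to Weakley \cite{W}.

No such magnification has been available for an arbitrary dominating set. The obvious attempt, replacing each square by a $k\times k$ block, fails: a diagonal of blocks meets $2k-1$ diagonals of the large board, and the $k$ queens of a block occupy only $k$ of them. To our knowledge it has therefore remained open whether $\gamma(Q_n)/n$ has a limit at all. We settle this question.

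\begin{thm}\label{main} There are constants\/ $c$ and\/ $c'$ such that\/ $\gamma(Q_n)=cn+o(n)$ and\/ $i(Q_n)=c'n+o(n)$ as\/ $n\to\infty$.
\end{thm}

The proof does not give the values of $c$ and $c'$.

The plan comes from the work of Balogh, Katona, Linz and Tuza \cite{BKLT} on the domination number of the graph between two levels of the cube. They use the {\it Removal Lemma} to make an approximate covering condition exact at negligible cost, and the theorem of Frankl and R\"odl \cite{FR} to cover a prescribed family with almost no waste. In Section 2 we combine these two steps to turn a fractional, approximate solution of the queens problem into a true one.

In \cite{BKLT} the family to be covered is supplied by Tur\'an's theorem. Here the extremal structure is unknown, so we read it off from an optimal solution on one board and carry it to all larger boards. This is done in Sections 3 and 4 with the arithmetic regularity lemma of Green and Tao. Carrying a structured model from one scale to another was used by Croot \cite{Cr} and by Candela and Sisask \cite{CS} to prove convergence results for linear patterns in dense sets. The additional difficulty here is that the queens form a sparse set, which is invisible to the regularity lemma and has to be carried along too. Section 5 deals with other pieces and boards.

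\section{The rounding}
A {\it fractional placement} on a board $B$ is a collection of weights $w(z,J)\geq 0$, where $z\in B$ and $\emptyset\neq J\subset [4]$. The pair $(z,J)$ stands for a queen on $z$ that {\it claims} the lines $\ell_j(z)$, $j\in J$. Let $|w|$ be the sum of all weights, and let the {\it load} $d(\ell)$ of a line be the total weight of the pairs claiming it. The placement is {\it full} if all its weight is on pairs with $J=[4]$. On a board of side $N$ it is {\it $\beta$-good} if it has the following three properties.
$$d(\ell)\leq 1 \mbox{ for every line } \ell. \eqno(i)$$
$$\sum_J w(z,J)\leq \beta \mbox{ for every } z\in B. \eqno(ii)$$
$$\sum_{z\in B}\ \prod_{j=1}^4\big(1-d(\ell_j(z))\big)\leq \beta N^2. \eqno(iii)$$

We need two results. The first is the strengthening of the Frankl--R\"odl theorem due to Pippenger and Spencer, in the form given by Kahn. The second is the arithmetic version of the Removal Lemma.

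\begin{thm}\label{nibble} {\rm \cite{PS,Ka}} For every\/ $k\geq 2$ and\/ $\delta>0$ there is a\/ $\beta>0$ with the following property. If in a\/ $k$-uniform hypergraph every vertex is in at most\/ $\Delta$ edges and every pair of vertices is in at most\/ $\beta\Delta$ edges, then the edges can be split into at most\/ $(1+\delta)\Delta$ matchings.
\end{thm}

\begin{thm}\label{removal} {\rm \cite{KSV,Sh} (Removal Lemma)}. For all\/ $t>k\geq 1$ and\/ $\delta>0$ there is an\/ $\alpha>0$ with the following property. Let\/ $p$ be a prime and\/ $S_1,\ldots,S_t\subset{\mathbb F}_p$. If a system of\/ $k$ independent linear equations over\/ ${\mathbb F}_p$ has at most\/ $\alpha p^{t-k}$ solutions in\/ $S_1\times\cdots\times S_t$, then all of them can be destroyed by deleting at most\/ $\delta p$ elements from each\/ $S_j$.
\end{thm}

\begin{thm}\label{rounding} For every\/ $\eta>0$ there is a\/ $\beta>0$ such that, if a board of side\/ $N$ carries a\/ $\beta$-good placement\/ $w$, then\/ $\gamma(Q_N)\leq |w|+\eta N$. If\/ $w$ is also full, then\/ $i(Q_N)\leq |w|+\eta N$.
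\end{thm}

{\noindent\bf Proof.} We may suppose that $\eta<1$ and $B=[N]^2$. Put $\delta=\eta/20$ and let $\beta$ be sufficiently small in terms of $\delta$. Fewer than $6N$ lines meet $B$. Call such a line {\it heavy} if its load is at least $1-\delta$, and {\it light} otherwise.

We first occupy almost all heavy lines. Take an integer $\Delta\geq\max\{8N/\delta,1/\beta\}$ and define a $5$-uniform hypergraph $\h$. Each pair $(z,J)$ gives $\lfloor \Delta w(z,J)\rfloor$ edges, each consisting of the lines claimed by the pair and of $5-|J|$ new vertices used in no other edge. By (i) all degrees are at most $\Delta$. Two lines share at most one square, so by (ii) two vertices lie in at most $\beta\Delta$ common edges. A line is claimed by at most $8N$ pairs, so a heavy line has degree at least $(1-2\delta)\Delta$.

Split $\h$ into matchings by Theorem~\ref{nibble}. Adding empty ones if necessary, we may suppose that their number is between $\Delta$ and $(1+\delta)\Delta$. Choose one of them, $\M$, at random, and let $W_1$ be the set of heavy lines that it does not cover. The expected size of $\M$ is at most $|w|$, and a heavy line belongs to $W_1$ with probability at most $1-{1-2\delta\over 1+\delta}\leq 3\delta$. Hence for some choice
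$$|\M|+|W_1|\leq |w|+18\delta N. \eqno(1)$$
Let $K_0$ be the set of squares from which the edges of $\M$ arise. It occupies every heavy line outside $W_1$, and it is independent if $w$ is full.

Next consider the squares of $B$ whose four lines are all light. By (iii) there are at most $\beta\delta^{-4}N^2$ of them. Choose a prime $4N<p\leq 8N$ and let $S_j\subset{\mathbb F}_p$ consist of the residues of those $u$ for which $(j,u)$ is light. As $p>4N$, these squares correspond exactly to the solutions of
$$u_3=u_1+u_2,\qquad u_4=u_1-u_2$$
in $S_1\times\cdots\times S_4$. Theorem~\ref{removal}, applied with $\delta/16$, gives a set $W_2$ of at most $2\delta N$ lines that together contain all these squares.

Thus every square not dominated by $K_0$ lies on a line of $W_1\cup W_2$. As long as there is an undominated square, put a queen on it. This preserves independence, and each step occupies a previously unoccupied line of $W_1\cup W_2$. By (1) we end with a dominating set of size at most $|w|+20\delta N$. \qed

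\section{The transfer: tools}
We follow the terminology of Green and Tao \cite{GT1}. A {\it filtered nilmanifold} $G/\Gamma$ of degree $s$ is given by a connected, simply connected nilpotent Lie group $G$, a discrete cocompact subgroup $\Gamma$, closed connected rational subgroups
$$G=G_0=G_1\supset G_2\supset\cdots\supset G_{s+1}=\{1\},\qquad [G_k,G_l]\subset G_{k+l},$$
and a Mal'cev basis, which fixes a metric. Its {\it complexity} bounds the dimension and the heights of the rational structure constants. Hence, for given $s$ and $M$, there are only finitely many of complexity at most $M$, up to isomorphism.

A {\it polynomial sequence} is a map $g(m)=g_0\,g_1^{\binom m1}\cdots g_s^{\binom ms}$ from $\Z$ to $G$, with $g_k\in G_k$. It is {\it $(A,T)$-irrational} if $\|\chi(g_k)\|_{\R/\Z}\geq A/T^k$ for $1\leq k\leq s$ and every nontrivial $k$-horizontal character $\chi$ of complexity at most $A$; see \cite[Appendix A]{GT1}. All we use from this definition is that an $(A,T)$-irrational sequence is also $(A,T')$-irrational for every $T'\geq T$. The Gowers norms $\|\cdot\|_{U^{s+1}[T]}$ enter only through the theorems quoted below.

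\begin{thm}\label{regularity} {\rm \cite[Theorem 1.2]{GT1} (Regularity Lemma)}. Given\/ $s\geq 1$,\/ $\eps>0$ and an increasing function\/ $\F$ with\/ $\F(M)\geq M$, there is an\/ $M_0$ such that every\/ $f:[T]\to[0,1]$ can be written, for some\/ $M\leq M_0$, as\/ $f=\fnil+\fsml+\funf$, where

{\rm (a)} $\fnil(m)=F(g(m)\Gamma,\ m \bmod q,\ m/T)$ with\/ $G/\Gamma$ of degree\/ $s$ and complexity at most\/ $M$, an integer\/ $1\leq q\leq M$, a function\/ $F$ on\/ $G/\Gamma\times\Z_q\times\R$ of Lipschitz norm at most\/ $M$, and an\/ $(\F(M),T)$-irrational polynomial sequence\/ $g$;

{\rm (b)} ${1\over T}\sum_m |\fsml(m)|^2\leq\eps^2$ and\/ $\|\funf\|_{U^{s+1}[T]}\leq 1/\F(M)$;

{\rm (c)} $\fnil$ and\/ $\fnil+\fsml$ take values in\/ $[0,1]$.
\end{thm}

By taking the real part and truncating, we may suppose that $F$ also takes values in $[0,1]$.

Let $\Psi=(\psi_1,\ldots,\psi_t)$ be a system of linear forms $\Z^D\to\Z$, and let $\Psi^{[k]}\subset\R^t$ be the span of the vectors $(\psi_1(z)^k,\ldots,\psi_t(z)^k)$. We only consider systems for which $\Psi^{[1]}$ contains $\one=(1,\ldots,1)$. For these $\Psi^{[1]}\subset\Psi^{[2]}\subset\cdots$, which is the {\it flag property} required in the corrected version of \cite{GT1}.

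The {\it Leibman group} $G^\Psi$ is the connected subgroup of $G^t$ with Lie algebra $\sum_{k\geq 1}{\mathfrak g}_k\otimes\Psi^{[k]}$, where ${\mathfrak g}_k$ is the Lie algebra of $G_k$. It is rational, and it contains $\bar a=(a,\ldots,a)$ for every $a\in G$. Its image $Z^\Psi$ in $(G/\Gamma)^t$ is a compact nilmanifold. Since the vector with coordinates $\binom{\psi_j(z)}{k}$ lies in $\Psi^{[k]}$, the point
$$g^\Psi(z)=\big(g(\psi_1(z))\Gamma,\ldots,g(\psi_t(z))\Gamma\big)$$
belongs to $Z^\Psi$ for {\it every} $z\in\Z^D$. Nilmanifolds and finite groups always carry their invariant probability measures, and $\R^D$ carries Lebesgue measure.

\begin{thm}\label{counting} {\rm \cite[Theorem 1.11]{GT1} (Counting Lemma)}. Fix\/ $G/\Gamma$,\/ $\Psi$,\/ $q$ and a Lipschitz function\/ $\Phi$ on\/ $(G/\Gamma)^t$. If\/ $g$ is\/ $(A,T)$-irrational,\/ $P\subset[-T,T]^D$ is convex and\/ $r\in\Z^D$, then
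$$\sum_{z\in P\cap(r+q\Z^D)}\Phi(g^\Psi(z))={{\rm vol}(P)\over q^D}\int_{Z^\Psi}\Phi+o(T^D)$$
as\/ $A,T\to\infty$, uniformly in\/ $g$,\/ $P$ and\/ $r$.
\end{thm}

It will be applied in the following form, which says that one sequence $g$ gives the same averages at all scales above its own.

\begin{cor}\label{equi} Fix\/ $G/\Gamma$,\/ $\Psi$,\/ $q$ and a uniformly bounded, equicontinuous family of functions on\/ $Z^\Psi\times\Z_q^D\times[-50,50]^D$. If\/ $\Phi$ is in this family,\/ $g$ is\/ $(A,50n)$-irrational,\/ $N\geq n$ and\/ $P\subset[-50,50]^D$ is convex, then
$${1\over N^D}\sum_{z\in NP\cap\Z^D}\Phi\big(g^\Psi(z),\ z\bmod q,\ z/N\big)=\int_{Z^\Psi\times\Z_q^D\times P}\Phi+o(1)$$
as\/ $A,n\to\infty$, uniformly in\/ $\Phi$,\/ $g$,\/ $N$ and\/ $P$.
\end{cor}

{\noindent\bf Proof.} The sequence $g$ is $(A,50N)$-irrational. Given $\tau>0$, cut $P$ by a fixed grid into convex pieces on which changing the real variable changes $\Phi$ by at most $\tau$. Fix the piece and the residue of $z$. By the Arzel\`a--Ascoli theorem, the resulting function on $Z^\Psi$ is within $\tau$ of a member of a fixed finite set of Lipschitz functions. Apply Theorem~\ref{counting} to these. The total error is $O(\tau)+o(1)$, and $\tau$ is arbitrary. \qed

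\vskip 2mm

The term $\funf$ will be discarded with the help of two standard facts.

\begin{thm}\label{uniform} Let\/ $f_0:[T]\to[-1,1]$ satisfy\/ $\|f_0\|_{U^{s+1}[T]}\leq 1/A$, and let\/ $A,T\to\infty$.

{\rm (a) \cite[Section 7]{GT2}} Fix\/ $t\leq s+2$ pairwise non-proportional linear forms\/ $\psi_j$ on\/ $\Z^2$. If\/ $P\subset[-T,T]^2$ is convex,\/ $\psi_j(P)\subset[1,T]$ for all\/ $j$, and\/ $f_0$ is one of the functions\/ $f_1,\ldots,f_t:[T]\to[-1,1]$, then\/ $\sum_{z\in P\cap\Z^2}\prod_j f_j(\psi_j(z))=o(T^2)$.

{\rm (b) \cite[Appendix G]{GTZ}} Fix\/ $G/\Gamma$ of degree\/ $s$ and a Lipschitz function\/ $\Phi$ on it. Then\/ $\sum_{m\in[T]} f_0(m)\Phi(g(m)\Gamma)=o(T)$, uniformly over all polynomial sequences\/ $g$.
\end{thm}

As in Corollary~\ref{equi}, part (b) holds uniformly for $\Phi$ in a bounded equicontinuous family.

The forms $\phi_1,\ldots,\phi_4$ do not have the flag property, but suitable multiples of them do; this device is due to Altman \cite{Al}. From now on
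$$(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(3,6,2,6),\qquad \psi_j=\lambda_j\phi_j,\qquad \Psi=(\psi_1,\ldots,\psi_4).$$
All four forms take the value $6$ at $z_0=(2,1)$, so $\one\in\Psi^{[1]}$. Write $H=G^\Psi$ and $Z=Z^\Psi$.

We also need the system that describes two squares on a common line. Fix $j$ and a basis $e',e$ of $\Z^2$ with $\phi_j(e')=1$ and $\phi_j(e)=0$. Put
$$\widetilde\Psi(u,v,v')=\big(\Psi(ue'+ve),\ \Psi(ue'+v'e)\big).$$
(The $j$-th form is listed twice here, which is harmless.) Let $H_j=\{b\in H:\ b_j=1\}$, and for a continuous function $\Phi$ on $Z$ put
$$(E_j\Phi)(a\Gamma)=\int_{H_j/(H_j\cap\Gamma^4)}\Phi(\bar a\,b\,\Gamma^4)\,db .$$

\begin{lem}\label{fibre} The function\/ $E_j\Phi$ is well defined, we have\/ $\one\in\widetilde\Psi^{[1]}$ and\/ $Z^{\widetilde\Psi}\subset Z\times Z$, and for continuous\/ $\Phi,\Phi'$
$$\int_Z\Phi=\int_{G/\Gamma}E_j\Phi,\qquad \int_{Z^{\widetilde\Psi}}\Phi\otimes\Phi'=\int_{G/\Gamma}E_j\Phi\cdot E_j\Phi'. \eqno(2)$$
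\end{lem}

{\noindent\bf Proof.} The vectors $z_0,e$ form a basis of $\R^2$, and $\psi_l(\xi z_0+\xi' e)=6\xi+c_l\xi'$, where $c_l=\psi_l(e)$ and $c_j=0$. Two points have the same value of $\phi_j$ exactly when they have the same $\xi$. Expanding the $k$-th powers, we obtain
$$\Psi^{[k]}=\R\one\oplus V_k,\qquad \widetilde\Psi^{[k]}=\R(\one,\one)\oplus(V_k\times V_k),$$
where $V_k$ is spanned by the vectors $(c_1^m,\ldots,c_4^m)$, $1\leq m\leq k$. All these vectors have $j$-th coordinate $0$. Hence $H_j$ is the connected rational normal subgroup of $H$ with Lie algebra $\sum_k{\mathfrak g}_k\otimes V_k$, and
$$H=\{\bar a b:\ a\in G,\ b\in H_j\},\qquad G^{\widetilde\Psi}=\{(\bar a b,\bar a b'):\ a\in G,\ b,b'\in H_j\}.$$
For $\sigma\in\Gamma$, conjugation by $\bar\sigma$ preserves $H_j$ and $H_j\cap\Gamma^4$, and therefore the measure $db$. So $E_j\Phi$ depends only on $a\Gamma$.

The right-hand sides in (2) are integrals against the distributions of $\bar a b\Gamma^4$ and of $(\bar a b\Gamma^4,\bar a b'\Gamma^4)$, where $a,b,b'$ are independent and uniform modulo the respective lattices. These distributions are invariant under left multiplication by diagonal elements. By normality they are also invariant under $H_j$ and $H_j\times H_j$, respectively. Hence they are the invariant probability measures of $Z$ and $Z^{\widetilde\Psi}$. \qed

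\section{The transfer: proof}
We can now magnify an arbitrary dominating set.

\begin{thm}\label{transfer} For every\/ $\beta>0$ there is an\/ $n_0$ with the following property. Let\/ $n\geq n_0$ and\/ $N_1\geq 2n$, and let\/ $K$ be a dominating set of\/ $Q_n$ with\/ $|K|\leq n$. Then a board of side\/ $N_1$ carries a\/ $\beta$-good placement\/ $w$ with
$$|w|\leq\left({|K|\over n}+\beta\right)N_1 .$$
If\/ $K$ is independent, then\/ $w$ is full.
\end{thm}

Here is the idea. The Regularity Lemma assigns to each line a point of a model space, which nearly determines how likely the line is to be occupied. Each square, in particular each queen, receives a point of a second model space. We blur the points of the queens by a small random group element. This gives a continuous density, which can be evaluated at the squares of any larger board.

\vskip 2mm

{\noindent\bf Proof.} Let $\eps<1/100$ be small in terms of $\beta$. Constants in $O(\cdot)$ are absolute. Put $N=\lfloor N_1/(1+3\eps)\rfloor$, so that $N\geq n$. Let $P=(8,9]\times(1,2]$, and use the boards $B_n=nP\cap\Z^2$ and $B_N=NP\cap\Z^2$, with $K\subset B_n$. The sets $\psi_1(P),\ldots,\psi_4(P)$ lie in the intervals
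$$[24,27],\qquad [6,12],\qquad [18,22],\qquad [36,48],$$
which are at distance at least $2$ from each other and from the ends of $[0,50]$. So all occupied lines can be recorded by one function. Let $T=50n$, and let $f:[T]\to\{0,1\}$ be the indicator of $\{\psi_j(z):\ z\in K,\ j\in[4]\}$.

Apply Theorem~\ref{regularity} to $f$ with $s=2$. We obtain $M$, $G/\Gamma$, $q$, $g$ and $F$; put $A=\F(M)$. The function $\F$ is chosen as follows. Below, $o(1)$ denotes a quantity that tends to $0$ as $A,n\to\infty$ with $\eps$ and $M$ fixed, uniformly in all other data. Only finitely many such terms occur. So for each $M$ there is an $A(M)$ such that all of them are smaller than $\eps$ when $A,n\geq A(M)$. We take $\F(M)\geq A(M)$ and then $n_0\geq\F(M_0)$. At the end every $o(1)$ may thus be replaced by $\eps$.

The two model spaces are
$$X=G/\Gamma\times\Z_q\times\R,\qquad Y=Z\times\Z_q^2\times\R^2 .$$
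For $L\in\{n,N\}$ define
$$\pi_j^L(u)=\big(g(\lambda_ju)\Gamma,\ u\bmod q,\ u/L\big)\in X,\qquad \pi^L(z)=\big(g^\Psi(z),\ z\bmod q,\ z/L\big)\in Y,$$
and let $p_j:Y\to X$ be given by $p_j(\zeta,r,\xi)=(\zeta_j,\phi_j(r),\phi_j(\xi))$. With $F_j(\zeta,r,\xi)=F(\zeta,\lambda_jr,\lambda_j\xi/50)$ we have
$$p_j(\pi^L(z))=\pi_j^L(\phi_j(z)),\qquad \fnil(\lambda_ju)=F_j(\pi_j^n(u)). \eqno(3)$$
Corollary~\ref{equi} applies to $\pi^L$ through the system $\Psi$. It applies to $\pi_j^L$ through the single form $\lambda_ju$, whose Leibman group is $G$.

Next we define the blurring. Let $h\in H$ and $\nu\in\R^2$ be independent random elements with continuous, compactly supported densities. For $\y=(\zeta,r,\xi)\in Y$ let $R(\y,\cdot)$ be the density of the random point $(h\zeta,r,\xi+\nu)$. For $\x=(\zeta,r,\xi)\in X$ let $R_j(\x,\cdot)$ be the density of $(h_j\zeta,r,\xi+\phi_j(\nu))$. By definition, $p_j$ maps the distribution $R(\y,\cdot)$ to the distribution $R_j(p_j(\y),\cdot)$.

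Since $H$ is the semidirect product of the diagonal and $H_j$, the coordinate $h_j$ has a continuous, compactly supported density $\kappa_j$ on $G$. With Haar measure normalized to give $G/\Gamma$ mass $1$, the density of $h_ja\Gamma$ at $b\Gamma$ is $\sum_{\sigma\in\Gamma}\kappa_j(b\sigma a^{-1})$, and a similar formula holds on $Z$. Hence $R$ and $R_j$ are continuous. Nilpotent groups are unimodular, so the same formula gives
$$\int_X R_j(\x,\x')\,d\x=\int_X R_j(\x,\x')\,d\x'=1. \eqno(4)$$
We concentrate $h$ and $\nu$ so close to the identity that $\nu\in[-\eps,\eps]^2$ and
$$|F_j(\x)-F_j(\x')|\leq\eps\quad\mbox{whenever } R_j(\x,\x')>0. \eqno(5)$$
As $F$ has Lipschitz norm at most $M$, this choice can be made to depend only on $\eps$, $M$ and $G/\Gamma$.

Assign each occupied line to one of the queens on it. For $z\in K$ let $J(z)$ be the set of those $j$ for which $\ell_j(z)$ is assigned to $z$. If $K$ is independent, then $J(z)=[4]$ for all $z\in K$. For nonempty $J\subset[4]$ and for $j\in[4]$ put
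$$\rho_J={1\over n}\sum_{z\in K,\ J(z)=J}R(\pi^n(z),\cdot),\qquad \theta_j={1\over n}\sum_{u\in\phi_j(K)}R_j(\pi_j^n(u),\cdot).$$
Each occupied line is assigned exactly once. Therefore, by (3),
$$p_j \mbox{ maps the measure with density } \sum_{J\ni j}\rho_J \mbox{ to the measure with density } \theta_j. \eqno(6)$$
Since $|K|\leq n$, the functions $\rho_J$ and $\theta_j$ belong to bounded equicontinuous families that depend only on $\eps$, $M$, $G/\Gamma$ and $q$. The same holds for $F_j$, and for products and absolute differences of these functions. For given $M$ there are finitely many choices of $G/\Gamma$ and $q$. This justifies all uses of Corollary~\ref{equi} below.

Let $X_j\subset X$ and $Y_P\subset Y$ consist of the points whose real coordinate lies in the closure of $\phi_j(P)$ and of $P$, respectively.

\vskip 2mm

{\it Claim 1.} We have $\theta_j\leq 1+o(1)$ everywhere, and $\int_{X_j}|\theta_j-F_j|=O(\eps)+o(1)$.

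{\it Proof.} The function $\theta_j$ vanishes unless the real coordinate is in $[0,12]$. For $\x'$ in this range, Corollary~\ref{equi} and (4) give
$${1\over n}\sum_{u\in\Z}R_j(\pi_j^n(u),\x')=1+o(1), \eqno(7)$$
which proves the first statement.

Let $\x'\in X_j$. If $u$ contributes to (7), then $\lambda_ju/n$ is within $12\eps$ of $\psi_j(P)$. For such $u$ we have $\lambda_ju\in[T]$, and $f(\lambda_ju)=1$ exactly when $u\in\phi_j(K)$. Hence
$$\theta_j(\x')={1\over n}\sum_u f(\lambda_ju)\,R_j(\pi_j^n(u),\x').$$
Substitute $f=\fnil+\fsml+\funf$. By (3), (5) and (7), the contribution of $\fnil$ differs from $F_j(\x')$ by at most $\eps+o(1)$. By (4), the absolute value of the contribution of $\fsml$ has integral at most ${1\over n}\sum_m|\fsml(m)|\leq 50\eps$.

For $\funf$, consider the function of $m\in[T]$ that equals $R_j(\pi_j^n(m/\lambda_j),\x')$ if $\lambda_j$ divides $m$, and $0$ otherwise. It can be written as
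$$\Phi\left(g(m)\Gamma,\ {m\over \lambda_jq},\ {m\over 2T}\right),$$
with $\Phi$ taken from a bounded equicontinuous family on the nilmanifold $G/\Gamma\times(\R/\Z)^2$. By Theorem~\ref{uniform}(b) the contribution of $\funf$ is $o(1)$. As $X_j$ has measure at most $2$, the claim follows.

\vskip 2mm

{\it Claim 2.} We have $\sum_{z\in B_N}\prod_j\big(1-F_j(\pi_j^N(\phi_j(z)))\big)=(O(\eps)+o(1))N^2$.

{\it Proof.} Since $K$ is dominating,
$$\sum_{z\in B_n}\prod_{j=1}^4\big(1-f(\psi_j(z))\big)=0.$$
Replace $f$ by $\fnil+\fsml$ in one factor at a time. By Theorem~\ref{uniform}(a) the sum changes by $o(n^2)$. Then replace $\fnil+\fsml$ by $\fnil$. All factors lie in $[0,1]$, and a line contains at most $n$ squares of $B_n$, so the change is at most $4n\sum_m|\fsml(m)|\leq 200\eps n^2$. Now (3) and Corollary~\ref{equi} at scale $n$ give
$$\int_{Y_P}\prod_{j=1}^4(1-F_j\circ p_j)=O(\eps)+o(1).$$
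Corollary~\ref{equi} at scale $N$ turns this into the claim.

\vskip 2mm

Define a first placement by
$$w_0(z,J)={1\over N}\,\rho_J(\pi^N(z))\qquad(z\in\Z^2),$$
and let $d_0$ denote its loads. We have to know these loads line by line, not merely on average.

\vskip 2mm

{\it Claim 3.} For each $j$ we have $\sum_{u\in\Z}|d_0(j,u)-\theta_j(\pi_j^N(u))|=o(N)$.

{\it Proof.} Write $\rho=\sum_{J\ni j}\rho_J$, and let $e',e$ be as in Lemma~\ref{fibre}; they can be chosen with coordinates in $\{0,\pm1\}$. Then
$$d_0(j,u)={1\over N}\sum_{v\in\Z}\rho(\pi^N(ue'+ve)).$$
By (6) and the first formula in (2),
$$\theta_j(\cdot,r,\xi)={1\over q}\sum_{r'\in\Z_q}\int_\R E_j\big(\rho(\cdot,\ re'+r'e,\ \xi e'+\xi'e)\big)\,d\xi'. \eqno(8)$$
Apply Corollary~\ref{equi} to the system $\widetilde\Psi$, and evaluate the integral by the second formula in (2) and by (8). This gives
$${1\over N}\sum_u d_0(j,u)^2={1\over N^3}\sum_{u,v,v'}\rho(\pi^N(ue'+ve))\,\rho(\pi^N(ue'+v'e))=\int_X\theta_j^2+o(1).$$
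The same corollary for $\Psi$, together with (3) and (6), gives
$${1\over N}\sum_u d_0(j,u)\,\theta_j(\pi_j^N(u))={1\over N^2}\sum_z\big(\rho\cdot(\theta_j\circ p_j)\big)(\pi^N(z))=\int_X\theta_j^2+o(1).$$
For the single form $\lambda_ju$ it gives ${1\over N}\sum_u\theta_j(\pi_j^N(u))^2=\int_X\theta_j^2+o(1)$. Hence
$$\sum_u\big(d_0(j,u)-\theta_j(\pi_j^N(u))\big)^2=o(N).$$
Only $O(N)$ terms are nonzero, so the Cauchy--Schwarz inequality proves the claim.

\vskip 2mm

It remains to trim the loads that exceed $1$. Put
$$w(z,J)={w_0(z,J)\over\max\{1,\ \max_{j\in J}d_0(\ell_j(z))\}},$$
and let $d$ denote the loads of $w$. Then (i) holds. By Claim 3 and the first part of Claim 1, the weight that is lost satisfies
$$|w_0|-|w|\leq\sum_\ell\max\{d_0(\ell)-1,0\}=o(N),$$
and therefore $\sum_\ell|d(\ell)-d_0(\ell)|=o(N)$. Combine this with Claim 3 and with the second part of Claim 1, which Corollary~\ref{equi} converts into a sum at scale $N$. We obtain
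$$\sum_{u\in\phi_j(B_N)}\big|d(j,u)-F_j(\pi_j^N(u))\big|=(O(\eps)+o(1))N. \eqno(9)$$
Both $d$ and $F_j$ take values in $[0,1]$, and a line contains at most $N$ squares of $B_N$. So Claim 2 and (9) yield
$$\sum_{z\in B_N}\prod_{j=1}^4\big(1-d(\ell_j(z))\big)=(O(\eps)+o(1))N^2. \eqno(10)$$

The placement $w$ is supported on the lattice points of $N(P+[-\eps,\eps]^2)$. For large $n$ we have $(1+2\eps)N+1\leq N_1$, so these points, which include $B_N$, lie in a board $B$ of side $N_1$. There are only $O(\eps N^2)$ squares in $B\setminus B_N$. Thus (10) implies (iii) if $\eps$ is small enough. Condition (ii) holds because $\sum_Jw(z,J)\leq{1\over N}\sum_J\max\rho_J=o(1)$. Finally, Corollary~\ref{equi} gives
$$|w|\leq|w_0|=\Big(\sum_J\int_Y\rho_J+o(1)\Big)N\leq\left({|K|\over n}+o(1)\right)N_1 .$$
If $K$ is independent, then $\rho_J=0$ for $J\neq[4]$, so $w$ is full. \qed

\vskip 2mm

{\noindent\bf Proof of Theorem~\ref{main}.} Let $c=\liminf\gamma(Q_n)/n$ and $\eta>0$. Take $\beta\leq\eta$ from Theorem~\ref{rounding} and $n_0$ from Theorem~\ref{transfer}. Choose $n\geq n_0$ with $\gamma(Q_n)\leq(c+\eta)n$. Applied to a smallest dominating set of $Q_n$, the two theorems give
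$$\gamma(Q_{N_1})\leq(c+3\eta)N_1\qquad\mbox{for all } N_1\geq 2n.$$
Hence $\limsup\gamma(Q_n)/n=c$. For $i(Q_n)$ the argument is the same, with a smallest independent dominating set and a full placement. \qed

\section{The case of other pieces and boards}
The proof used little about the queen. Let $t\geq 3$, and let $\phi_1=x$, $\phi_2=y$, $\phi_3,\ldots,\phi_t$ be pairwise non-proportional linear forms, each mapping $\Z^2$ onto $\Z$. They describe a piece that has the moves of the rook and $t-2$ further directions. Let $I_1,\ldots,I_t$ be compact intervals such that the polygon
$$P=\{\xi\in\R^2:\ \phi_j(\xi)\in I_j \mbox{ for all } j\}$$
has nonempty interior. Denote by $Q_n(P)$ the graph on $nP\cap\Z^2$ in which two squares are adjacent if some $\phi_j$ takes the same value on them. Rooks on triangular and hexagonal boards are examples with $t=3$.

\begin{thm}\label{general} The sequences\/ $\gamma(Q_n(P))/n$ and\/ $i(Q_n(P))/n$ converge.
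\end{thm}

{\noindent\bf Proof.} We list the changes; constants may now depend on $P$ and on the forms. An independent set has at most one piece in each row, so both parameters are $O(n)$.

In Theorem~\ref{rounding} the hypergraph is $(t+1)$-uniform. The Removal Lemma is applied to the equations $u_j=\phi_j(u_1,u_2)$, $3\leq j\leq t$, where $S_j$ consists of the integers $u\in NI_j$ with $d(j,u)<1-\delta$. The prime $p$ is of order $N$ and so large that all solutions are solutions in integers. By the definition of $P$, every solution is a square of the board.

In Section 3 choose $z_0\in\Z^2$ with positive coordinates and with all $\phi_j(z_0)\neq 0$. Changing the signs of some forms, we may suppose that these values are positive. Put $\lambda_j=\prod_{l\neq j}\phi_l(z_0)$. Then the forms $\psi_j=\lambda_j\phi_j$ are distinct and agree at $z_0$, which is all that Lemma~\ref{fibre} uses.

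In Section 4 take $s=t-2$. Translate $P$ by a large multiple of an integer vector on which the $\psi_j$ take distinct values, and then by a large multiple of $z_0$. The graphs do not change, and the sets $\psi_j(P)$ become intervals in $[2,\infty)$ at mutual distance at least $2$. The numbers $12$ and $50$ are replaced by sufficiently large constants, and $\eps$ is taken correspondingly small.

For the last step put $N=\lfloor N_1/(1+C\eps)\rfloor$ with a large constant $C$. By convexity $N_1P=NP+(N_1-N)P$, and the second summand contains an integer translate of $[-\eps N,\eps N]^2$. Hence an integer translate of $N_1P$ contains $N(P+[-\eps,\eps]^2)$, and it has only $O(\eps N^2)$ lattice points outside $NP$. The rest is unchanged. \qed

\vskip 2mm

This applies in particular to the queen's graph $Q_{m\times n}$ of a rectangular board, studied in \cite{BGMW,KD}.

\begin{cor} For every\/ $\alpha>0$ there are constants\/ $c(\alpha)$ and\/ $c'(\alpha)$ such that\/ $\gamma(Q_{m\times n})/n\to c(\alpha)$ and\/ $i(Q_{m\times n})/n\to c'(\alpha)$ whenever\/ $n\to\infty$ and\/ $m/n\to\alpha$.
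\end{cor}

{\noindent\bf Proof.} Adding a row or a column at the edge of a board raises either parameter by at most $1$: if the new line has an undominated square, put a queen there. Let $P=[0,\alpha]\times[0,1]$. The $m\times n$ board contains a board $n_1P\cap\Z^2$ and is contained in a board $n_2P\cap\Z^2$, up to translation, where $n_1$ and $n_2$ are $n+o(n)$. Hence
$$\gamma(Q_{n_2}(P))-o(n)\leq\gamma(Q_{m\times n})\leq\gamma(Q_{n_1}(P))+o(n),$$
and similarly for $i$. Now apply Theorem~\ref{general}. \qed

\vskip 2mm

The sides of $P$ were required to be parallel to moves of the piece, so that the Removal Lemma could be applied to the whole board at once. We expect this restriction to be unnecessary.

\begin{conj} Theorem~\ref{general} holds for every convex polygon\/ $P$ with rational vertices.
\end{conj}

\section{Remarks}
\hskip 6.1mm {\bf 1.}$\enspace$By Theorem~\ref{known} we have $1/2\leq c\leq 101/195$, and the bounds of \cite{Ko1,Ko2} improve the upper estimate. Any asymptotic bound proved for one infinite sequence of side lengths now holds for all of them. We do not know whether $c=c'$, and we have not estimated the rate of convergence.

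{\bf 2.}$\enspace$Cockayne \cite{Co} asked whether $\gamma(Q_n)\leq\gamma(Q_{n+1})$ for every $n$. Theorem~\ref{main} gives an asymptotic form of this: for every $\eps>0$ and all large $n$ we have $\gamma(Q_n)<\gamma(Q_N)$ whenever $N\geq(1+\eps)n$. It does not answer the exact question.

{\bf 3.}$\enspace$The reason for using nilmanifolds of degree $2$ rather than ordinary Fourier analysis is the identity $(x+y)^2+(x-y)^2=2x^2+2y^2$, which couples quadratic structure on the four lines of a square. The same identity underlies the Parallelogram Law used in \cite{OW}.

{\bf 4.}$\enspace$Choosing the occupied lines separately from the queens is the starting point of the relaxation of Karandikar and Dutta \cite{KD}. Hypergraph matchings and limit measures were used to count placements of $n$ non-attacking queens by Bowtell and Keevash \cite{BK} and by Simkin \cite{Si}, respectively. There every row and column is occupied, while in the domination problem the choice of the lines is part of the optimization.

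\end{document}
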